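\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\imp}{\mathrm{imp}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Bose--Fermi mixtures at large coordination number:\\
When dynamical mean-field theory is exact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamical mean-field theory for lattice Bose--Fermi mixtures (BF-DMFT) couples a site to a condensate and to dynamical baths of normal bosons and fermions. It rests on two different scalings of the boson hopping with the coordination number $Z$, and its exactness for $Z\to\infty$ has been disputed. We realize both scalings in one Hamiltonian, with at most $M$ bosons per site and $M$ arbitrary. On a fully connected lattice with Gaussian hopping we prove, for all couplings and positive temperatures, that the BF-DMFT is exact for the local Green functions and the kinetic energy if and only if no non-uniform orbital is macroscopically occupied. We prove this condition for $\beta t_bM\le 1/40$, where $t_b$ is the hopping of the normal bosons. The interactions, the fermion hopping and the condensate hopping are unrestricted. In this range, which contains condensed phases, the BF-DMFT equations also become exact on random graphs of degree $Z\to\infty$. A counterexample shows that a bound on $\beta t_bM$ cannot be dispensed with.
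\end{abstract}

\section{Introduction}

Mixtures of bosonic and fermionic atoms in optical lattices \cite{gunter,ospelkaus} combine Bose--Einstein condensation with strong local correlations. The fermion sign problem hampers their simulation, and much of what is known about them comes from mean-field theories. It is therefore important to know in which limit such a theory is exact.

For fermions, dynamical mean-field theory (DMFT) is based on the limit of large coordination number $Z$ with hopping of order $1/\sqrt Z$ \cite{metzner,georges}. Byczuk and Vollhardt extended it to bosons \cite{bv08} and to mixtures \cite{bv09}. Their BF-DMFT retains both a condensate and a dynamical bath of normal bosons. To achieve this they scaled the boson hopping as $1/Z$ in the condensate and as $1/\sqrt Z$ otherwise. They argued by a formal cavity expansion that the result is exact for $Z\to\infty$ at all couplings and temperatures.

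This claim has been disputed. A single hopping amplitude must scale as $1/Z$, and the bosonic bath then disappears in the limit \cite{fisher,titvinidze,anders11}. Bosonic DMFT has therefore been reinterpreted as a $1/Z$ or one-loop correction to static mean-field theory \cite{hubener,semerjian,anders11}, and has been applied to mixtures in that form \cite{anders12}. The rigorous results known to us for the Bose--Hubbard model at large $Z$ also concern the static limit \cite{bru,farhat}.

In this paper we build the two scalings into a number-conserving Hamiltonian and determine when the BF-DMFT is its exact limit. The answer is governed by a parameter $q$ which measures condensation into non-uniform orbitals. The error in the self-consistency equations is at most of order $\sqrt q$, and the error in the kinetic energy is bounded above and below by multiples of $q$. We then prove that $q$ vanishes in an explicit range of parameters, and give an example in which it does not. To our knowledge this is the first proof that a DMFT with both a condensate and a dynamical bosonic bath is exact for a lattice Hamiltonian.

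The methods come partly from spin glass theory. Single-site equations for quantum spin glasses go back to Bray and Moore \cite{bray}, and bosons with random hopping have been studied with replicas \cite{piekarska}. Rigorous results exist for Ising spins in a transverse field \cite{lrrs,lmrw,manai}, where the path integral has positive weights. Positivity is not available for the mixture, and even for dense quantum spin systems the exactness of DMFT at finite temperature was recently described as an assumption \cite{bieniek}. The closest rigorous work is He's solution of the SYK model \cite{he}; see also the quantum cavity method of \cite{schmidhuber}. The use of weakly coupled auxiliary modes to factorize imaginary-time correlations is due to \cite{he}. For fermions the exclusion principle rules out macroscopic occupation. For bosons it does not, and controlling it is our main task. The recursion that we use for this follows the pattern of the classical cavity method \cite{talagrand}.

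Section 2 defines the models. Section 3 derives the BF-DMFT equations together with their error terms. Section 4 examines when these errors vanish.

\section{Lattice models with two scalings of the boson hopping}

Each of $N$ sites holds up to $M$ bosons, with $b=\sum_{n=1}^M\sqrt n\,|n-1\rangle\langle n|$. It also holds one fermionic mode (model I of \cite{bv09}) or two (model II). The local Hamiltonian $h$ may be any Hermitian operator which is even in the fermions, for instance
\[
h=\tfrac12U_b\,n^b(n^b-1)+U_f\,n^f_\uparrow n^f_\downarrow+U_{bf}\,n^bn^f-\mu_bn^b-\mu_fn^f .
\]
We write $c_a$ for the annihilation operators, and $t_a=t_b\ge0$ or $t_a=t_f\ge0$ for their hopping amplitudes. The Nambu index $\alpha$ takes the values $a$ and $\bar a$, with $c^a=c_a$ and $c^{\bar a}=c_a^\dagger$. We split each operator into its uniform part and the rest,
\[
B_a=\frac1N\sum_ic_{a,i},\qquad \tilde c_{a,i}=c_{a,i}-B_a,\qquad B=B_b .
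\]
The Hamiltonian is
\begin{equation}\label{H}
H=\sum_ih_i-JN\,B^\dagger B+K,\qquad
K=-\sum_at_a\sum_{ij}W_{ij}\,\tilde c^\dagger_{a,i}\tilde c_{a,j}.
\end{equation}
Let $P$ be the projector on the uniform orbital and $Q=1-P$. The hopping matrices in \eqref{H} are $\mathsf t_b=JP+t_bQWQ$ and $\mathsf t_f=t_fQWQ$. We consider two lattices.

\emph{Random graph.} Here $W=A/\sqrt Z$, where $A$ is the adjacency matrix of a graph whose bonds are present independently with probability $Z/N$. We let $Z\to\infty$ with $Z/N\to0$. The graph is locally a tree, as is the Bethe lattice. There are about $NZ$ directed bonds, so each carries the amplitude $J/Z$ for the uniform part of the boson field and $t_b/\sqrt Z$ for the rest. This is the scaling of \cite{bv08,bv09}, written as an operator.

\emph{Gaussian lattice.} Here $W$ is real symmetric, with independent centred Gaussian entries of variance $(1+\delta_{ij})/N$. This is the usual fully connected version of the Bethe lattice with $Z=\infty$ \cite{georges}. We shall use the standard fact that $\|W\|\to2$ in mean.

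Symmetry breaking requires an infinitesimal perturbation, which is removed after the thermodynamic limit. Ours contains baths as well as fields. Enumerate all pairs $(\alpha,1/l)$, $l=1,2,\dots$, as $(\alpha_k,\epsilon_k)$. For $k\le1/\eta$ attach to each site an auxiliary two-level mode $d_k$ of energy $\epsilon_k$. It is a fermion if $c^{\alpha_k}$ is fermionic, and a hard-core boson otherwise. On each site add
\begin{equation}\label{v}
v=\eta\sum_k2^{-k}\big(d_k^\dagger c^{\alpha_k}+\mathrm{h.c.}\big)+\sum_{r=1}^Lu_ry_r .
\end{equation}
The $y_r$ have norm one and form a basis of the even Hermitian operators of the enlarged site. The vector $u$ is the same on all sites and is uniformly distributed in $[0,\eta^2/L]^L$. Thus $\|v\|\le C\eta$. Apart from the contribution of the free auxiliary modes, the free energy per site changes by $O(\eta)$.

From now on $H$ includes this perturbation, $\omega$ is its Gibbs state at inverse temperature $\beta$, and $O(\tau)=e^{\tau H}Oe^{-\tau H}$. We write $\E_W$ for the average over $W$, and $\E$ for the average over all random variables. \emph{The symbol $o(1)$ denotes a quantity which tends to zero in probability when first $N\to\infty$ and then $\eta\to0$.} For bounded quantities this is the same as convergence in mean. Constants $C$ do not depend on $N$ or $\eta$, while $C_\eta$ may depend on $\eta$. All estimates are uniform for $t_b,t_f,J$ in bounded sets.

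The condensate amplitude is $\phi=\omega(B)$. With $\phi^\alpha=\omega(B^\alpha)$, which vanishes for fermions, and $\hat c^\alpha=c^\alpha-\phi^\alpha$, the connected local correlation functions are
\[
\Gamma^{\alpha\alpha'}(\tau)=\frac1N\sum_j\omega\big(T_\tau\,\hat c_j^\alpha(\tau)\,\hat c_j^{\alpha'}(0)\big).
\]
Up to a sign these are the normal and anomalous Green functions. We also need $e=\omega(K)/N$ and
\begin{equation}\label{q}
q=\frac1{(2MN)^2}\sum_{ij}\ \sum_{\alpha,\alpha'\in\{b,\bar b\}}\big|\omega(\tilde c_i^\alpha\tilde c_j^{\alpha'})\big|^2 .
\end{equation}

The meaning of $q$ is seen from $\gamma_{ij}=\omega(\tilde b_i^\dagger\tilde b_j)$, the one-boson density matrix of the non-uniform orbitals. The Nambu matrix $\omega(\tilde c_i^{\bar\alpha}\tilde c_j^{\alpha'})$ is positive. Its Hilbert--Schmidt norm is therefore at most the sum of the norms of its two diagonal blocks. These are $\gamma$ and a matrix within distance $M\sqrt N$ of $\gamma^T$. Hence
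\begin{equation}\label{qgamma}
M^2q-o(1)\le N^{-2}\|\gamma\|_\HS^2\le4M^2q .
\end{equation}
The largest eigenvalue $\lambda$ of $\gamma$ obeys $\lambda^2\le\|\gamma\|_\HS^2\le\lambda MN$. So $q=o(1)$ holds exactly when $\lambda/N=o(1)$, that is, when no non-uniform orbital is macroscopically occupied.

\section{Solution on the Gaussian lattice within dynamical mean-field theory}

Given $\phi$ and a bounded kernel $\Gamma$, let $\psi^\alpha(\tau)$ be centred Gaussian fields, Grassmann valued for fermions, with covariance $\Gamma^{\alpha\alpha'}(\tau-\tau')$. The impurity model is defined by
\begin{equation}\label{imp}
Z_\imp\langle\cO\rangle_\imp=\Big\langle\Tr\,T_\tau\,\cO\,
e^{-\int_0^\beta d\tau\,[\,h-J(\phi^*b+\phi b^\dagger)-\sum_at_a(\hat c_a^\dagger\psi_a+\psi_a^\dagger\hat c_a)\,]}\Big\rangle_\psi ,
\qquad\langle1\rangle_\imp=1 .
\end{equation}
The right-hand side stands for its expansion in the $t_a$, evaluated by Wick's rule. The term of order $2n$ is at most $C^{2n}(2n-1)!!/(2n)!$. The series thus converges absolutely. On bounded sets it is Lipschitz continuous in $(\phi,\Gamma)$, with the $L^1(0,\beta)$ distance for $\Gamma$. The BF-DMFT equations are
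\begin{equation}\label{sc}
\langle b\rangle_\imp=\phi,\qquad
\langle\hat c^\alpha(\tau)\hat c^{\alpha'}(0)\rangle_\imp=\Gamma^{\alpha\alpha'}(\tau).
\end{equation}

To recognize them, integrate out $\psi$. In Nambu notation the bosons acquire the action
\[
\tfrac12\iint(\mathbf b-\mathbf\Phi)^\dagger\mathbf\Delta^b(\mathbf b-\mathbf\Phi)-J\int\mathbf\Phi^\dagger\mathbf b,
\qquad\mathbf\Delta^b=t_b^2\,\mathbf G^b ,
\]
and the fermions acquire the hybridization $\mathbf\Delta^f=t_f^2\sigma_3\mathbf G^f\sigma_3$. Here $\mathbf G^b$ and $\mathbf G^f$ are the connected Green functions. These relations are the Bethe lattice form of the Dyson equations of \cite{bv09}. The coefficient of the condensate is $-J-\mathbf\Delta^b(\nu=0)$, as in Eq.~(28) of \cite{anders11}, where $\mathbf\Delta$ has the opposite sign. The BF-DMFT value of $e$ is
\begin{equation}\label{eG}
e[\Gamma]=-\sum_{a,a'}t_at_{a'}\int_0^\beta
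\big(\Gamma^{\bar aa'}\Gamma^{a\bar a'}+\zeta_a\,\Gamma^{\bar a\bar a'}\Gamma^{aa'}\big)(\tau)\,d\tau ,
\end{equation}
with $\zeta_a=1$ for bosons and $\zeta_a=-1$ for fermions.

\begin{theorem}\label{th1}
On the Gaussian lattice let $\beta,h,J,t_b,t_f$ and $M$ be arbitrary. Put $x=4\beta t_bM$ and $\xi=e^{x^2}-1$, and evaluate \eqref{imp} at the lattice values of $\phi$ and $\Gamma$.

(a) Let $\cO$ be an on-site operator, or a product $c^\alpha(\tau)c^{\alpha'}(0)$ with $0<\tau<\beta$. Let $\|\cO\|$ be the product of the norms of its factors. Then
\[
\Big|\langle\cO\rangle_\imp-\frac1N\sum_j\omega(\cO_j)\Big|\le2\xi\,\|\cO\|\,\E_W\sqrt q+o(1).
\]
In particular, if $q=o(1)$, the distance of $(\phi,\Gamma)$ from the set of solutions of \eqref{sc} is $o(1)$.

(b) The kinetic energy satisfies
\[
\beta t_b^2M^2\,\E_Wq-o(1)\ \le\ \E_We-e[\Gamma]\ \le\ 8\beta t_b^2M^2\,\E_Wq+o(1).
\]
\end{theorem}

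For $t_b>0$ the BF-DMFT is thus exact for the Green functions and the kinetic energy if and only if $q=o(1)$. The rest of this section proves the theorem.

\subsection{Factorization of site averages}

For an operator $O$ put $|O|_\omega^2=\max\{\omega(O^\dagger O),\omega(OO^\dagger)\}$. Place $m\ge2$ operators on the time circle, allowing coinciding times. Share each interval between the two operators at its ends, and let $\beta\theta_l/2$ be the total length given to $O_l$. Then $\sum_l\theta_l=2$. If every interval is halved, all $\theta_l\le1$.

\begin{lemma}\label{l1}
If all $\theta_l\le1$, then in any Gibbs state
\[
\big|\omega\big(T_\tau O_1(\tau_1)\cdots O_m(\tau_m)\big)\big|\le\prod_l\|O_l\|^{1-\theta_l}|O_l|_\omega^{\theta_l}.
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the density matrix. Up to a sign, the correlation function is the trace of a product of factors $\rho^{x_l}O_l\rho^{y_l}$ with $x_l+y_l=\theta_l/2$. Apply H\"older's inequality with Schatten exponents $2/\theta_l$. Complex interpolation \cite{simon} for $z\mapsto\rho^{zx_l/\theta_l}O_l\rho^{zy_l/\theta_l}$ bounds the $l$th norm by $\|O_l\|^{1-\theta_l}\|\rho^sO_l\rho^{1/2-s}\|_\HS^{\theta_l}$, with $s=x_l/\theta_l$. In the eigenbasis of $\rho$,
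\[
\|\rho^sO\rho^{1/2-s}\|_\HS^2=\sum_{n,n'}\rho_n^{2s}\rho_{n'}^{1-2s}|O_{nn'}|^2\le|O|_\omega^2
\]
by the inequality between arithmetic and geometric means.
\end{proof}

In particular a correlation function is bounded by $\prod_l\|O_l\|$. It is analytic in each $\tau_l$, with the same bound, in the strip between the neighbouring times. By Duhamel's formula, a change $\delta H$ of the Hamiltonian alters it by at most $2\beta\|\delta H\|\prod_l\|O_l\|$.

Let $p=N^{-1}\ln\Tr e^{-\beta H}$. We call two families of Hamiltonians \emph{equivalent} if they carry the same perturbation \eqref{v} and $\E_W|p-p'|\to0$ at fixed $\eta$, uniformly for bounded $u$. Since $|\partial(Np)/\partial W_{ij}|\le C$, the Efron--Stein inequality \cite{blm} gives $\mathrm{Var}_W\,p\le C/N$ on both lattices. Hence $H$ is equivalent to a copy with independent $W$.

\begin{lemma}\label{l2}
Fix $\eta$, let $y$ act on one enlarged site, and put $Y=N^{-1}\sum_iy_i$.

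(i) On the Gaussian lattice, $\E|Y-\omega(Y)|_\omega^2\to0$.

(ii) For equivalent families, $\E|\omega(Y)-\omega'(Y)|\to0$.
\end{lemma}

\begin{proof}
If $y$ is odd, then $\omega(Y)=0$ and $\|Y\|^2\le\|Y^\dagger Y+YY^\dagger\|\le2\|y\|^2/N$. It remains to treat $y=y_r$. With $\delta Y=Y-\omega(Y)$ and $f(\tau)=\omega(\delta Y(\tau)\delta Y)\ge0$ we have
\[
\partial_{u_r}p=-\beta\omega(Y),\qquad\partial_{u_r}^2p=\beta N\int_0^\beta f(\tau)\,d\tau .
\]
Averaging over $u_r$ gives $\E\int f\le C_\eta/N$. The commutator of the hopping with $NY$ is a finite sum of terms $\sum_{ij}\mathsf t_{ij}D_iD'_j$ with bounded on-site operators $D,D'$. By Cauchy--Schwarz each term has norm at most $N\|\mathsf t\|\|D\|\|D'\|$. Therefore $|f'|\le2\|[H,Y]\|\le C_\eta(1+\|W\|)$. For $0<s<\beta$ it follows that $f(0)\le s^{-1}\int f+C_\eta(1+\|W\|)s$. The choice $s=N^{-1/2}$ proves (i).

For (ii), convexity of $p$ and $p'$ in $u_r$ gives, for every $s>0$,
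\[
|\partial p-\partial p'|(u_r)\le\partial p'(u_r+s)-\partial p'(u_r-s)+\frac1s\sum_{u'=u_r,\,u_r\pm s}|p-p'|(u').
\]
The first difference has average at most $C_\eta s$. Let $N\to\infty$ and then $s\to0$.
\end{proof}

By Lemmas \ref{l1} and \ref{l2}(i), $Y$ may be replaced by $\omega(Y)$ inside a correlation function whenever an interval of positive length adjoins it. The error is uniform in the other operators. The auxiliary modes extend this to the two-time averages
\[
X^{\alpha\alpha'}(\tau,\tau')=\frac1N\sum_j\hat c_j^\alpha(\tau)\,\hat c_j^{\alpha'}(\tau').
\]

\begin{lemma}\label{l3}
(i) On the Gaussian lattice, fix times $\tau,\tau',\sigma_1,\dots,\sigma_m$. Assume that $\tau'$ differs from all the others and that at most one $\sigma_l$ equals $\tau$. Then
\[
\sup_{O_1,\dots,O_m}\Big|\omega\Big(T_\tau\big[X^{\alpha\alpha'}(\tau,\tau')-\Gamma^{\alpha\alpha'}(\tau-\tau')\big]O_1(\sigma_1)\cdots O_m(\sigma_m)\Big)\Big|=o(1).
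\]
The supremum is over even or odd operators of norm at most one which do not act on the auxiliary modes. The same holds with $\tilde c$ in place of $\hat c$ in $X$.

(ii) For equivalent families, $\phi-\phi'=o(1)$ and $\Gamma(\tau)-\Gamma'(\tau)=o(1)$ for $0<\tau<\beta$.
\end{lemma}

\begin{proof}
Let $X_0$ be defined like $X$ but with the unshifted operators $c$. Write $\Pi$ for the product of the $O_l(\sigma_l)$. Take $k$ with $\alpha_k=\alpha'$ and put $Y=N^{-1}\sum_jc_j^\alpha d_{k,j}$.

In the $j$th term of $\omega(T_\tau Y(\tau)\Pi)$ we expand to first order in the perturbation $v_j$ of that site alone. The remainder is $O(\eta^2)$. Without $v_j$ the mode $d_{k,j}$ is free, so the zeroth order vanishes. Of the first sum in \eqref{v} only $d_k^\dagger c^{\alpha'}$ contributes at first order, and the second sum is $O(\eta^2)$. Restoring $v_j$ in the resulting correlation function costs another $O(\eta^2)$. Thus
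\begin{equation}\label{probe}
\omega\big(T_\tau Y(\tau)\Pi\big)=-\eta2^{-k}\int_0^\beta D_k(\tau-s)\,\omega\big(T_\tau X_0^{\alpha\alpha'}(\tau,s)\Pi\big)\,ds+O(\eta^2).
\end{equation}
Here $D_k(s)=e^{-\epsilon_ks}/(1+e^{-\beta\epsilon_k})$ for $0<s<\beta$, continued periodically for bosons and antiperiodically for fermions.

Put $f(s)=\omega\big(T_\tau[X_0(\tau,s)-\omega(T_\tau X_0(\tau,s))]\Pi\big)$. Subtract from \eqref{probe} the same equation for $\Pi=1$, multiplied by $\omega(T_\tau\Pi)$. The left-hand side then vanishes as $N\to\infty$, by Lemmas \ref{l1} and \ref{l2}. Dividing by $\eta2^{-k}$ gives $\sup_\Pi|\int D_k(\tau-s)f(s)\,ds|=o(1)$ for each such $k$.

These kernels span a dense subspace of $L^1$. Indeed, a bounded function orthogonal to all of them has an entire Laplace transform which vanishes at the points $1/l$, and so it is zero. As $f$ is bounded, $D_k$ may be replaced by any fixed integrable function. Near $\tau'$ the function $f$ is bounded and analytic, so Cauchy's estimate bounds $f'$ there, uniformly in $N$, $\eta$ and $\Pi$. Testing with a narrow bump at $\tau'$ gives $\sup_\Pi|f(\tau')|=o(1)$. The versions with $c$, $\hat c$ and $\tilde c$ differ, after centring, only by terms containing $B^\alpha-\phi^\alpha$ or $B^{\alpha'}-\phi^{\alpha'}$. These are $o(1)$, which proves (i).

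Equation \eqref{probe} holds for any hopping matrix. Apply it with $\Pi=1$ to both families and use Lemma \ref{l2}(ii). The same density argument then proves (ii).
\end{proof}

\subsection{Cavity expansion}

Let $H^+$ be the Hamiltonian of the Gaussian lattice on the sites $0,1,\dots,N$, with couplings $t_a\sqrt{1+1/N}$ and $J(1+1/N)$. Its non-uniform orbitals are spanned by those of the sites $1,\dots,N$ and by the unit vector $w=(N,-1,\dots,-1)/\sqrt{N(N+1)}$. The Gaussian ensemble is invariant under rotations. The matrix multiplying $t_a$ in $H^+$ can therefore be realized as
\[
QWQ+N^{-1/2}\big(w\,(Qg)^T+Qg\,w^T\big)+\sqrt{2/N}\,g_0\,ww^T ,
\]
with independent standard Gaussian variables $g_0$ and $g=(g_1,\dots,g_N)$. The annihilation operator of the orbital $w$ is $\sqrt{N/(N+1)}\,(c_{a,0}-B_a)$. Omitting the free auxiliary modes of site $0$, we obtain $H^+=H+h_0+V+\delta H$ with
\begin{equation}\label{V}
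V=-J(b_0^\dagger B+B^\dagger b_0)-\sum_at_a\big[(c_{a,0}-B_a)^\dagger\psi_a+\mathrm{h.c.}\big],
\qquad\psi_a=\frac1{\sqrt N}\sum_jg_j\tilde c_{a,j}.
\end{equation}
The remainder obeys $\E\|\delta H\|\le C\eta+CN^{-1/2}$, so it changes correlation functions by $o(1)$. Since $\E\|V\|=O(\sqrt N)$, the families $H$ and $H^+$ are equivalent.

Let $\omega_V$ be the Gibbs state of $H+h_0+V$. For a product $\cO$ of operators of site $0$ at given times, put
\[
\Xi[\cO]=\omega_V(T_\tau\cO)\,\frac{\Tr e^{-\beta(H+h_0+V)}}{\Tr e^{-\beta H}},\qquad
F[\cO]=\frac{\Xi[\cO]}{\E_g\Xi[1]},\qquad F=F[1].
\]
Then $\omega_V(T_\tau\cO)=F[\cO]/F$ and $\E_gF=1$. The Peierls--Bogoliubov and Jensen inequalities give
\begin{equation}\label{low}
\E_g\Xi[1]\ge e^{-2\beta|J|M}\,\Tr e^{-\beta h}.
\end{equation}
Let $F_k[\cO]$ be the component of $F[\cO]$ of degree $k$ in the Hermite expansion with respect to $g$, and write $F_k=F_k[1]$. Note that $|F_0[\cO]|\le\|\cO\|$.

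We now expand $\Xi[\cO]$ in its Dyson series in $V$. Each product of $g$'s is a sum over partial pairings, with the unpaired factors Wick ordered. A pairing turns $\psi^\alpha(\tau)\psi^{\alpha'}(\tau')$ into $N^{-1}\sum_j\tilde c_j^\alpha(\tau)\tilde c_j^{\alpha'}(\tau')$. For the unpaired factors we use the standard bound
\begin{equation}\label{wick}
\E_g\Big|\sum_{j_1\dots j_k}S_{j_1\dots j_k}:\!g_{j_1}\cdots g_{j_k}\!:\Big|^2\le k!\sum_{j_1\dots j_k}|S_{j_1\dots j_k}|^2 .
\end{equation}
Consider the terms with $k$ unpaired hopping vertices, $m$ pairs, and $n$ vertices proportional to $J$. By \eqref{wick} and Lemma \ref{l1}, their sum has $L^2(g)$ norm at most $C^{1+k+2m+n}/(\sqrt{k!}\,m!\,n!)$. This is summable, uniformly in $N$ and $\eta$. Limits may therefore be taken term by term and at distinct times.

In each term we first replace the operators $B^\alpha$ displayed in \eqref{V} by $\phi^\alpha$. Each of them stands at one end of its vertex, so an interval of positive length adjoins it. We then replace the pairs, one after the other, by $\Gamma$, using Lemma \ref{l3}. The errors are uniform in the indices $j_1,\dots,j_k$, and so they are $o(1)$ in $L^2(g)$ by \eqref{wick}. After these replacements the pairs and the $J$ vertices form exactly the expansion of \eqref{imp}. For $k=0$ this gives $\E_g\Xi[\cO]=Z_\imp\langle\cO\rangle_\imp+o(1)$, and with \eqref{low},
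\begin{equation}\label{F0}
F_0[\cO]=\langle\cO\rangle_\imp+o(1).
\end{equation}
For $k\ge1$ each unpaired vertex adds one operator $\hat c_0$ to $\cO$. Hence, up to $o(1)$ in $L^2(g)$,
\begin{equation}\label{Fk}
F_k[\cO]=\frac1{k!}\sum_{\alpha_1\dots\alpha_k}\pm\int d^k\tau\;
F_0\Big[\cO\prod_lt_{\alpha_l}\hat c_0^{\bar\alpha_l}(\tau_l)\Big]\;
\omega\big(T_\tau:\!\psi^{\alpha_1}(\tau_1)\cdots\psi^{\alpha_k}(\tau_k)\!:\big),
\end{equation}
where $t_{\bar a}=t_a$ and the signs come from reordering fermions. The derivation also allows a bounded operator of the sites $1,\dots,N$ at time $0$, provided it does not act on the auxiliary modes. It then appears inside $\omega$, and the errors are uniform in it.

Terms of \eqref{Fk} with a fermionic index are $O(N^{-1/2})$. Indeed, $\|\sum_jz_j\tilde f_j\|\le1$ for every unit vector $z$. The sum of squares in \eqref{wick} over one fermionic site index is therefore $O(1)$ rather than $O(N)$.

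For the bosonic terms we take a second, complex conjugate copy of the system, with Gibbs state $\omega^*$, and define
\[
R=\frac1{2MN}\sum_j\sum_{\alpha\in\{b,\bar b\}}\tilde c_j^\alpha\otimes(\tilde c_j^\alpha)^* .
\]
This operator is Hermitian. Since $\sum_j(\tilde b_j^\dagger\tilde b_j+\tilde b_j\tilde b_j^\dagger)\le2MN$, Cauchy--Schwarz gives $\|R\|\le1$. Moreover $(\omega\otimes\omega^*)(R^2)=q$, so $q\le1$. Lemma \ref{l1} for the doubled system, with $\sum_l\theta_l=2$, now gives
\begin{equation}\label{R}
\frac1{(2MN)^k}\sum_{j,\alpha}\big|\omega\big(T_\tau\tilde c_{j_1}^{\alpha_1}(\tau_1)\cdots\tilde c_{j_k}^{\alpha_k}(\tau_k)\big)\big|^2
=(\omega\otimes\omega^*)\big(T_\tau R(\tau_1)\cdots R(\tau_k)\big)\le
\begin{cases}\sqrt q,&k=1,\\ q,&k\ge2,\end{cases}
\end{equation}
where all $\alpha_l$ are bosonic. We insert \eqref{wick} and \eqref{R} into \eqref{Fk}. Each vertex contributes $\beta t_b$ from its time integral and $2\sqrt M$ from $\|\hat b_0\|$. It contributes a further $\sqrt2\sqrt{2M}$ from Cauchy--Schwarz in $\alpha_l$ and from \eqref{R}. The product of these factors is $x$. For $\|\cO\|\le1$ we obtain
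\begin{equation}\label{norms}
\E_g|F_1[\cO]|^2\le x^2\sqrt q+o(1),\qquad
\E_g|F_k[\cO]|^2\le\frac{x^{2k}}{k!}\,q+o(1)\quad(k\ge2).
\end{equation}
The variances of $F[\cO]$ and $F$ are thus at most $\xi\sqrt q+o(1)$.

Put $\delta=\omega_V(T_\tau\cO)-F_0[\cO]$. The product $\delta F=F[\cO]-F_0[\cO]F$ has mean zero, so $\E_g\delta=-\E_g[\delta\,(F-1)]$. We also have $\delta=(F[\cO]-F_0[\cO])-\omega_V(T_\tau\cO)(F-1)$. Cauchy--Schwarz therefore gives
\begin{equation}\label{mean}
\big|\E_g\,\omega_V(T_\tau\cO)-F_0[\cO]\big|\le2\xi\|\cO\|\sqrt q+o(1).
\end{equation}

We average \eqref{mean} over $W$, with $\cO$ as in Theorem \ref{th1}(a). The law of $H^+$ is symmetric in the $N+1$ sites, so the first term becomes the averaged local correlation function of $H^+$. Now $H$ is equivalent both to $H^+$ and to an independent copy of itself. By Lemmas \ref{l2}(ii) and \ref{l3}(ii), the first term equals $N^{-1}\sum_j\omega(\cO_j)+o(1)$. The same lemmas show that $\phi$ and $\Gamma$ are self-averaging. By \eqref{F0} and the continuity of \eqref{imp}, so is $F_0[\cO]$. This proves the inequality in Theorem \ref{th1}(a).

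Suppose now that $q=o(1)$. The functions $\Gamma$ are uniformly bounded and analytic in the strip $0<\operatorname{Re}\tau<\beta$, so they are precompact in $L^1(0,\beta)$. By \eqref{low}, $Z_\imp$ stays away from zero with probability tending to one. Every limit of samples along which the errors in (a) vanish therefore solves \eqref{sc}, by continuity. This gives the last statement of (a).

\subsection{Kinetic energy}

Write $K=-\frac12\sum_{ij}W_{ij}O_{ij}$ with $O_{ij}=\sum_at_a(\tilde c_{a,i}^\dagger\tilde c_{a,j}+\mathrm{h.c.})$. Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E_We=-\frac1{2N^2}\sum_{ij}\E_W\int_0^\beta\omega\big(O_{ij}(\tau)O_{ij}\big)\,d\tau+\frac\beta{2N^2}\sum_{ij}\E_W\,\omega(O_{ij})^2 .
\end{equation}
The fermionic density matrices have Hilbert--Schmidt norm at most $\sqrt N$. The last term is therefore $2\beta t_b^2N^{-2}\E_W\|\operatorname{Re}\gamma\|_\HS^2+o(1)$, with the real part taken entrywise. Since $\Tr\gamma\gamma^T\ge0$, we have $\frac12\|\gamma\|_\HS^2\le\|\operatorname{Re}\gamma\|_\HS^2\le\|\gamma\|_\HS^2$. By \eqref{qgamma} this term lies between the two bounds in Theorem \ref{th1}(b). It remains to show that the first term is $e[\Gamma]+o(1)$.

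We replace $\tilde c$ by $\hat c$ and drop the terms $i=j$. What is left is a sum of site averages of products $\hat c_i(\tau)\hat c_j(\tau)\hat c_i(0)\hat c_j(0)$, in some order. Move the operator $\hat c_i(0)$ to a nearby time $\tau'$ on the longer of the two arcs between $0$ and $\tau$. The intervals adjoining $\tau'$ have total length at least $\beta/2$. Lemma \ref{l1} then applies with $\theta=1$ at $\tau'$, and bounds the derivative in $\tau'$ by $CN^{-1}\sum_i|[H,c_i^\alpha]|_\omega$.

This last quantity is at most $C(1+\|W\|)$. Indeed, $[H,c_{a,i}]$ is a bounded on-site operator plus $D_i(\mathsf t_ac_a)_i$, where $D=c_ac_a^\dagger-\zeta_ac_a^\dagger c_a$. The commutator of $D_i$ with $(\mathsf t_ac_a)_i$ has norm at most $C\|\mathsf t_a\|$. Finally, $\sum_i(\mathsf t_ac_a)_i^\dagger(\mathsf t_ac_a)_i\le\|\mathsf t_a\|^2MN$, and likewise in the opposite order. The same bound holds for the derivative of $\Gamma$.

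For fixed $\tau'\ne0$, Lemma \ref{l3} replaces the average over $i$ by $\Gamma(\tau-\tau')$. The average over $j$ then gives a second factor $\Gamma(\tau)$. By the derivative bound we may let $\tau'\to0$. Collecting the fermionic signs yields \eqref{eG}, which completes the proof of Theorem \ref{th1}.

\section{Range of validity of the BF-DMFT}

The following result does not assume anything about $q$. It allows arbitrarily strong interactions and a degenerate Fermi gas, since $h$ and $\beta t_f$ are unrestricted.

\begin{theorem}\label{th2}
Let $\beta t_bM\le1/40$, and let $h$, $J$ and $t_f$ be arbitrary. Then $q=o(1)$ on the Gaussian lattice. On both the Gaussian lattice and the random graph, the distance of $(\phi,\Gamma)$ from the set of solutions of the BF-DMFT equations \eqref{sc} is $o(1)$.
\end{theorem}

\subsection{Absence of non-uniform condensation}

Let $q^+$ be the quantity \eqref{q} for $H^+$. By the symmetry between sites, $\E q^+=\E q_0+o(1)$, where
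\[
q_0=\frac1{4M^2N}\sum_{j\ge1}\ \sum_{\alpha,\alpha'\in\{b,\bar b\}}\big|\omega_V\big((c_0^\alpha-B^\alpha)\,\tilde c_j^{\alpha'}\big)\big|^2 .
\]
Cauchy--Schwarz gives $q_0\le(8M)(2MN)/(4M^2N)=4$. We have $q_0=|\Psi|^2/F^2$, where $\Psi$ is the vector with components $F[(c_0^\alpha-B^\alpha)\tilde c_j^{\alpha'}]/(2M\sqrt N)$. Hence
\begin{equation}\label{split}
\E q_0\le4\,\E|\Psi|^2+4\,\mathbb P(F<1/2).
\end{equation}
We show that both terms are bounded linearly in $\E q$.

In $\Psi$ we replace $B^\alpha$ by $\phi^\alpha$ and use \eqref{Fk} with the additional operator $\tilde c_j^{\alpha'}$. The sum over $j$ and $\alpha'$ adds one factor $R$ in \eqref{R}, so the bound $q$ already applies for $k=1$. Compared with \eqref{norms} there is an extra factor $2\,(2\sqrt M)^2\,2MN/(4M^2N)=4$. The components of degree $k\ge1$ thus obey
\[
\E_g|\Psi_k|^2\le4x^{2k}q/k!+o(1).
\]
For $k=0$, \eqref{R} gives $|\Psi_0|^2\le M^{-1}|F_0[b]-\phi|^2\sqrt q+o(1)$. By Theorem \ref{th1}(a) and \eqref{F0}, $|F_0[b]-\phi|\le2\xi\sqrt M\,\E_W\sqrt q+o(1)$. Since $(\E_W\sqrt q)^3\le\E_Wq$, we find
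\[
\E|\Psi|^2\le4\xi(1+\xi)\,\E q+o(1).
\]

If $F<1/2$, then $|F_1|>1/4$ or $|F-1-F_1|>1/4$. The variable $F_1$ is a real Gaussian, so $\E_gF_1^4=3(\E_gF_1^2)^2$. We use the fourth moment for the first event and the second moment for the other. For $x\le1$, \eqref{norms} gives
\[
\mathbb P(F<1/2)\le(3\cdot4^4+4^2)\,x^4\,\E q+o(1).
\]
For $x\le1/10$, that is, for $\beta t_bM\le1/40$, we conclude from \eqref{split} that
\begin{equation}\label{contr}
\E q^+\le\big[16\xi(1+\xi)+3136x^4\big]\E q+o(1)\le\tfrac12\,\E q+o(1).
\end{equation}

Let $s_N$ be the supremum of $\E q$ over all couplings whose moduli do not exceed the given $t_b$, $t_f$ and $|J|$. Every such model on $N+1$ sites is the $H^+$ of such a model on $N$ sites. As \eqref{contr} is uniform in the couplings, $s_{N+1}\le s_N/2+o(1)$. Since $s_N\le1$, it follows that $\lim_{\eta\to0}\limsup_Ns_N=0$. With Theorem \ref{th1}(a), this proves Theorem \ref{th2} on the Gaussian lattice.

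The theorem covers condensed phases. By convexity of $p$ in $J$, and by a trial state with $\langle b_i\rangle=1/2$ on all sites,
\[
J\,\omega(B^\dagger B)\ge\beta^{-1}\big[p(J)-p(0)\big]\ge J/4-C'-o(1),
\]
where $C'$ does not depend on $J$. Lemma \ref{l2} then gives $|\phi|^2\ge1/4-C'/J-o(1)$, which is positive for large $J$. The bosonic bath survives as well. The operators $b$ and $b^\dagger$ have no common eigenvector, so $\hat b^\dagger\hat b+\hat b\hat b^\dagger$ is bounded below by a positive constant. Together with the derivative bound of Section 3.3, this shows that $\mathbf\Delta^b$ does not vanish in the limit when $t_b>0$.

\subsection{Random graphs of large degree}

We compare the two lattices by Lindeberg's method, which was applied to quantum spin glasses in \cite{crawford}. Since $\sum_i\tilde c_{a,i}=0$, we may subtract $Z/N$ from all entries of $A$ without changing $H$. The off-diagonal entries of $W$ then have mean zero and variance $(1-Z/N)/N$. Their third absolute moment is at most $1/(N\sqrt Z)$.

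By Lemma \ref{l1}, the first three derivatives of $\ln\Tr e^{-\beta H}$ with respect to one entry are bounded by a constant. We replace the entries one at a time by Gaussian ones and use Taylor's formula. The diagonal entries are estimated in norm. This gives
\[
\big|\E_Wp_{\rm graph}-\E_Wp_{\rm Gauss}\big|\le C\big(Z^{-1/2}+Z/N+N^{-1/2}\big).
\]
Both pressures have variance $O(1/N)$, so the two families are equivalent. By Lemma \ref{l3}(ii) they have the same $\phi$ and $\Gamma$ up to $o(1)$. This completes the proof of Theorem \ref{th2}.

For fermions the projection $Q$ is immaterial. Replacing $QAQ$ by $A$ changes their hopping matrix by a matrix of rank at most two, whose norm is $O(\sqrt Z)$ in mean. This changes $p$ by $O(\sqrt Z/N)$. Theorem \ref{th2} therefore also holds for ordinary nearest-neighbour fermion hopping $t_f/\sqrt Z$.

\subsection{Breakdown at strong boson hopping}

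The constant $1/40$ is not optimal, but it cannot be replaced by an arbitrarily large one. As in \cite{alr,lmrw}, the argument confronts \eqref{ibp} with a lower bound on the energy.

\begin{theorem}\label{th3}
There are constants $c,\delta,\Lambda_0>0$ with the following property. On the Gaussian lattice omit the fermions, and let $J=0$, $\beta h=\frac\delta2(n^b-M/2)^2$ and $\beta t_bM=\Lambda\ge\Lambda_0$. Then for all sufficiently large even $M$ we have $\E_Wq\ge c/\Lambda-o(1)$, and the BF-DMFT is not exact.
\end{theorem}

\begin{proof}
We suppress errors $o(1)$. The auxiliary modes cancel, up to such errors, in the differences of pressures below. Put $\ell(\delta)=\ln\sum_{n\in\mathbb Z}e^{-\delta n^2/2}$, $\Gamma(\tau)=\Gamma^{\bar bb}(\tau)$ and $\Gamma_0=\Gamma(0^+)$.

\emph{A lower bound on $\Gamma_0$.} There are exponentially many sign vectors $s$ with $\sum_js_j=0$ and pairwise $|s\cdot s'|\le N/2$. (For odd $N$, set one entry to zero.) For these, $\E(s^TWs-s'^TWs')^2\ge2N$. Sudakov's inequality \cite{blm} states that $n$ centred Gaussian variables at mutual $L^2$ distance at least $a$ have expected maximum at least $\mathrm{const}\cdot a\sqrt{\ln n}$. Hence $\E_W\max_ss^TWs\ge c_1N$ with an absolute constant $c_1>0$. We fix $\delta=c_1/40$.

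Take the trial state which is the product of the normalized vectors $|M/2\rangle+s_j|M/2+1\rangle$, with the maximizing $s$. Convexity of $p$ in $t_b$ gives
\[
-\beta\,\E_We\ge\E_W\big[p(t_b)-p(0)\big]\ge c_1\Lambda/8-\delta/4-\ell(\delta)\ge c_1\Lambda/10
\]
for large $\Lambda_0$. On the other hand $-e\le2t_b\Gamma_0$, because $\|W\|\to2$. As $\Gamma_0$ is self-averaging, $\Gamma_0\ge c_1M/20$.

\emph{Slow decay of $\Gamma$.} Let $\pi=|M\rangle\langle M|$, and let $\rho_M$ be the site average of $\omega(\pi_j)$. Convexity of $p$ in $\delta$ and the bound $\beta\|K\|\le2\Lambda N$ give $\frac\beta{2N}\sum_j\omega(h_j)\le\ell(\delta/2)+4\Lambda$. Since $\beta h\ge\delta M^2\pi/8$, we get $\rho_M\le C_\Lambda/M^2$ with $C_\Lambda$ independent of $M$.

The function $\Gamma$ is convex on $(0,\beta)$, and $\Gamma(\beta^-)=\Gamma_0+1-(M+1)\rho_M$. Its total change of slope is
\[
\frac1N\sum_j\omega\big([b_j,[H,b_j^\dagger]]\big)\le2\delta M/\beta+2t_bM(M+1)\sqrt{\rho_M}.
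\]
The first term bounds $[b,[h,b^\dagger]]$. The second comes from $K$, by Cauchy--Schwarz and the identity $[b,[b,b^\dagger]]=-(M+1)\,b\pi$. The diagonal entries of $QWQ$ contribute $o(1)$. A convex function lies below its chord by at most $\beta/4$ times its change of slope. Therefore, with $C'_\Lambda$ independent of $M$,
\[
\Gamma(\tau)\ge\Gamma_0-\delta M/2-C'_\Lambda\ge\Gamma_0/2
\]
for large $M$.

\emph{Comparison of energies.} We have $\Gamma^{b\bar b}(\tau)=\Gamma(\beta-\tau)$ and $\Gamma^{\bar b\bar b}\Gamma^{bb}=|\Gamma^{bb}|^2$. Equation \eqref{eG} thus gives $-e[\Gamma]\ge\beta t_b^2\Gamma_0^2/4\ge3t_b\Gamma_0$ if $\Lambda_0\ge240/c_1$. Hence $\E_We-e[\Gamma]\ge t_b\Gamma_0\ge c_1t_bM/20$. By Theorem \ref{th1}(b), $\E_Wq\ge c_1/(160\Lambda)$.
\end{proof}

\section{Summary}

The two scalings on which the BF-DMFT is based can be realized in one Hamiltonian, by giving the uniform orbital its own hopping amplitude. On the Gaussian lattice the BF-DMFT is then exact, at any couplings and positive temperature, precisely when the bosons do not condense into non-uniform orbitals. For $\beta t_bM\le1/40$ we proved that they do not. In this range the BF-DMFT equations for models I and II become exact also on random graphs of degree $Z\to\infty$. The range contains condensed phases with a non-vanishing bosonic bath. For large $\beta t_bM$ the theory can fail, so its exactness does not extend to all parameters.

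Several questions remain open. We assumed a finite maximal occupation $M$, and our bounds are not uniform in $M$. We treated homogeneous models with the semicircular density of states, and not the hypercubic lattice or the real-space equations. The results concern Gibbs states selected by the infinitesimal perturbation \eqref{v}. When \eqref{sc} has several solutions, they do not say which one is selected. Finally, the boundary of the region $q=0$ between Theorems \ref{th2} and \ref{th3} is not determined.

\end{document}
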